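\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\let\phi\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal similarity to complete isometries]{Optimal similarity of completely bounded isomorphisms to complete isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a unital completely bounded isomorphism of operator algebras and let $K=\|\phi\|_{cb}\|\phi^{-1}\|_{cb}$. Clou\^atre showed that after conjugating the domain and the range, $\phi$ becomes completely contractive and almost isometric on a prescribed finite set of elements with non-zero spectrum. For each $\e>0$ we find a single pair of invertible operators, with $\|X\|\|X^{-1}\|\le K^{1/\e}$, such that
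$$
0\le \|XaX^{-1}\|-\|Y\phi(a)Y^{-1}\|\le (\e/e)\|a\|
$$
for all matrices $a$ over the algebra. The rate and the constant $1/e$ are optimal, and no estimate with small relative error holds in general. We obtain an exact complete isometry for every amenable algebra, which answers a question of Clou\^atre, and for $H^\infty/\theta H^\infty$ with $\theta$ an arbitrary inner function. As a consequence, a multiplicity-free $C_0$ contraction is similar to its Jordan model precisely when its functional calculus has closed range.
\end{abstract}
\maketitle

\section{Introduction}

The similarity problems of Sz.-Nagy, Halmos and Kadison ask when a bounded representation becomes contractive after an equivalent Hilbertian renorming. For completely bounded representations the answer is given by Paulsen's theorem \cite{paulsen}.

\begin{theorem}\label{t-paulsen}
If $\pi$ is a unital completely bounded homomorphism from a unital operator algebra into $B(\hil)$, then $Z\pi(\cdot)Z^{-1}$ is completely contractive for some invertible $Z$ with $\|Z\|^2=\|Z^{-1}\|^2=\|\pi\|_{cb}$.
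\end{theorem}

Clou\^atre \cite{cl} raised the two-sided version of this problem. Let $\A\subset B(\hil_1)$ and $\B\subset B(\hil_2)$ be unital norm-closed algebras, and let $\phi:\A\to\B$ be a unital \emph{completely bounded isomorphism}, so that $\phi$ and $\phi^{-1}$ are completely bounded homomorphisms. How close to a complete isometry can the map
\begin{equation}\label{e-map}
XaX^{-1}\mapsto Y\phi(a)Y^{-1}
\end{equation}
be made by a choice of invertible operators $X\in B(\hil_1)$ and $Y\in B(\hil_2)$?

The main result of that paper \cite[Theorem 2.2]{cl} concerns a finite set $\A_0\subset\A$ without non-zero quasi-nilpotent elements. It provides $X$ and $Y$ such that \eqref{e-map} is completely contractive and decreases the norm of each element of $\A_0$ by a factor of at most $1+\e$. These operators depend on $\A_0$, and their condition numbers are not estimated. For arbitrary finite sets the factor involves a further constant which is not controlled. It is also shown in \cite{cl} that a complete isometry can be reached when $\A$ is completely boundedly isomorphic to a $C^*$-algebra or to a uniform algebra, but not always. The case of non-commutative amenable algebras is left open there. We know of no later improvement of these results.

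The problem originates in the classification of $C_0$ contractions, where $\A=H^\infty/\theta H^\infty$ for an inner function $\theta$. By \cite[Theorem 4.2]{cl}, the exact results just mentioned apply to this algebra only if $\theta$ is an interpolating Blaschke product. A companion question, studied in \cite{cl2,cl3} for Blaschke products, is whether a multiplicity-free $C_0$ contraction $T$ is similar to its Jordan model $S_\theta$ as soon as $f(T)\mapsto f(S_\theta)$ is a bounded isomorphism.

The paper is organized as follows. In Section 2 we remove the finite set altogether. Theorem \ref{t-main} gives one pair $X,Y$, with explicit condition numbers, that works for all elements at all matrix levels. We then settle the amenable case (Theorem \ref{t-amenable}). In Section 3 we show that the bounds in Theorem \ref{t-main} are optimal, and that the natural conjecture that \eqref{e-map} can always be made $(1+\e)$-isometric is false. In Section 4 we obtain a complete isometry on $H^\infty/\theta H^\infty$ for every inner function (Theorem \ref{t-quotient}) and answer the companion question (Corollary \ref{c-C0}). Section 5 records what remains open.

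We write $\kappa(X)=\|X\|\|X^{-1}\|$, and $r(a)$ is the spectral radius. On $a\in M_d(\A)$, maps and conjugations act entrywise. An inequality ``for all $a$'' is understood to hold for all $d\in\N$ and all $a\in M_d(\A)$.

\section{Positive results}

We regard a similarity as a change of inner product. For a positive invertible operator $P$, put $\|a\|_P=\|P^{1/2}aP^{-1/2}\|$. The Thompson distance between two such operators is
$$
\tau(P,P')=\min\{s\ge0: e^{-s}P\le P'\le e^{s}P\}.
$$
This metric is complete, since a $\tau$-Cauchy sequence is bounded below and is Cauchy in norm. For $0\le t\le1$ we have
\begin{gather}
\|a\|_P\le e^{\tau(P,P')}\|a\|_{P'},\qquad \kappa(P^{1/2})\le e^{\tau(I,P)},\label{e-lip}\\
\tau(P^t,P'^t)\le t\,\tau(P,P'),\qquad \|a\|_{P^t}\le\|a\|_P^t\,\|a\|^{1-t}.\label{e-heinz}
\end{gather}
The first line is immediate. The second consists of the L\"owner--Heinz inequality and of the three lines theorem for $z\mapsto P^{z/2}aP^{-z/2}$. We use Paulsen's theorem in the following form.

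\begin{lemma}\label{l-move}
Let $\pi$ and $\sigma$ be unital representations of $\A$, and suppose that $\|\pi(a)\|_P\le e^s\|\sigma(a)\|$ for all $a$. Then there is a positive invertible $P'$ with $\tau(P,P')\le s$ such that $\|\pi(a)\|_{P'}\le\|\sigma(a)\|$ for all $a$.
\end{lemma}
\begin{proof}
Theorem \ref{t-paulsen}, applied to $\sigma(a)\mapsto P^{1/2}\pi(a)P^{-1/2}$, gives an operator $Z$ with $e^{-s}I\le Z^*Z\le e^sI$. Take $P'=P^{1/2}Z^*ZP^{1/2}$, and note that $ZP^{1/2}$ and $P'^{1/2}$ differ by a unitary factor on the left.
\end{proof}

Here is our main theorem. As in \cite{cl}, the proof applies Paulsen's theorem alternately on the two sides. The new point is to take a fractional power at each step. This makes the procedure a strict contraction, so that it converges as in Nadler's fixed point theorem \cite{nadler}. Fractional powers of similarities also play a role in Pisier's work \cite{pisier}.

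\begin{theorem}\label{t-main}
Let $\phi:\A\to\B$ be a unital completely bounded isomorphism, let $K=\|\phi\|_{cb}\|\phi^{-1}\|_{cb}$, and let $\e>0$. There are invertible operators $X$ and $Y$ with
$$
\kappa(X)\le K^{1/\e},\qquad \kappa(Y)\le\|\phi\|_{cb}K^{1/\e}
$$
such that \eqref{e-map} is completely contractive and, for all $a\ne0$,
\begin{equation}\label{e-main}
\|XaX^{-1}\|\le\min\left\{K,\left(\frac{\|a\|}{\|XaX^{-1}\|}\right)^{\e}\right\}\|Y\phi(a)Y^{-1}\|.
\end{equation}
In particular, for all $a$ we have
\begin{equation}\label{e-add}
0\le\|XaX^{-1}\|-\|Y\phi(a)Y^{-1}\|\le\frac{\e}{e}\,\|a\|,
\end{equation}
and whenever $r(a)>0$ we have
\begin{equation}\label{e-spec}
\|XaX^{-1}\|\le(\|a\|/r(a))^{\e}\,\|Y\phi(a)Y^{-1}\|.
\end{equation}
\end{theorem}
\begin{proof}
Put $t=1/(1+\e)$ and $k=\log K$. We construct positive invertible operators $R_n$ on $\hil_1$ and $Q_n$ on $\hil_2$ such that
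\begin{equation}\label{e-ind}
\|a\|_{R_{n+1}}\le\|\phi(a)\|_{Q_n}\le\|a\|_{R_n^t}\quad\text{for all }a,
\end{equation}
with $\tau(R_n,R_{n+1})\le t^nk$ and $\tau(Q_n,Q_{n+1})\le t^{n+1}k$.

Let $R_0=I$. Lemma \ref{l-move} gives $Q_0$ with $\tau(I,Q_0)\le\log\|\phi\|_{cb}$ and $\|\phi(a)\|_{Q_0}\le\|a\|$. By \eqref{e-lip} we have $\|a\|\le K\|\phi(a)\|_{Q_0}$, so the lemma provides $R_1$ as required.

Suppose that $R_n$, $Q_n$ and $R_{n+1}$ have been found. By \eqref{e-lip} and \eqref{e-heinz},
$$
\|\phi(a)\|_{Q_n}\le\|a\|_{R_n^t}\le e^{t^{n+1}k}\|a\|_{R_{n+1}^t}.
$$
The lemma gives $Q_{n+1}$ within distance $t^{n+1}k$ of $Q_n$ such that $\|\phi(a)\|_{Q_{n+1}}\le\|a\|_{R_{n+1}^t}$. Then
$$
\|a\|_{R_{n+1}}\le\|\phi(a)\|_{Q_n}\le e^{t^{n+1}k}\|\phi(a)\|_{Q_{n+1}},
$$
and one more application gives $R_{n+2}$ within distance $t^{n+1}k$ of $R_{n+1}$ such that $\|a\|_{R_{n+2}}\le\|\phi(a)\|_{Q_{n+1}}$. This completes the induction.

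The two sequences converge, say to $R$ and $Q$. Since $t/(1-t)=1/\e$, we find
$$
\tau(I,R)\le k/(1-t),\qquad \tau(I,Q)\le\log\|\phi\|_{cb}+k/\e.
$$
Hence $X=R^{t/2}$ and $Y=Q^{1/2}$ have the announced condition numbers. Fix $a\neq 0$ and write $p=\|XaX^{-1}\|$ and $q=\|Y\phi(a)Y^{-1}\|$. In the limit, \eqref{e-ind} becomes $\|a\|_R\le q\le p$. By \eqref{e-heinz},
$$
p\le\|a\|_R^t\|a\|^{1-t}\le q^t\|a\|^{1-t},
$$
that is, $p^{1+\e}\le q\|a\|^\e$. Moreover $\tau(R^t,R)=(1-t)\tau(I,R)\le k$, so that $p\le K\|a\|_R\le Kq$. This proves \eqref{e-main}.

Inequality \eqref{e-spec} follows because $p\ge r(a)$. Finally, with $x=p/\|a\|$ we have
$$
(p-q)/\|a\|\le x(1-x^\e)\le\e x\log(1/x)\le\e/e. \qedhere
$$
\end{proof}

Inequality \eqref{e-spec} recovers Clou\^atre's estimate on finite sets. It also makes it uniform over all matrices with $r(a)\ge\delta\|a\|$, for any fixed $\delta>0$.

By \eqref{e-main}, a loss can occur only on elements that are strongly shrunk by $X$. If such shrinking is impossible, the error can be removed entirely.

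\begin{theorem}\label{t-exact}
Suppose that there is a constant $L$ with the following property: every unital completely bounded isomorphism $\pi$ defined on $\A$ with $\|\pi\|_{cb}=1$ satisfies $\|\pi^{-1}\|_{cb}\le L$. Then there is an invertible $X$ with $\kappa(X)\le L$ such that, for every unital completely bounded isomorphism $\phi:\A\to\B$, the map \eqref{e-map} is completely isometric for some $Y$ with $\kappa(Y)\le L\|\phi\|_{cb}$.
\end{theorem}
\begin{proof}
Write $P\preceq P'$ if $\|a\|_P\le\|a\|_{P'}$ for all $a$, and let
$$
\mathcal P=\{P: L^{-1}I\le P\le LI,\ P\preceq I\}.
$$
For $a\in M_d(\A)$, the inequality $\|a\|_P\le c$ is equivalent to $a^*(I_d\otimes P)a\le c^2(I_d\otimes P)$, which is a weak-$*$ closed condition on $P$. So for each $P'\in\mathcal P$ the set $\{P\in\mathcal P:P\preceq P'\}$ is non-empty and weak-$*$ compact. Every chain in $\mathcal P$ therefore has a lower bound, and Zorn's lemma yields an element $P$ that is minimal for this preorder. Put $X=P^{1/2}$.

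Given $\phi$, we have $\|\phi(a)\|\le L\|\phi\|_{cb}\|a\|_P$ by \eqref{e-lip}. Theorem \ref{t-paulsen} gives $Y$ with $\kappa(Y)\le L\|\phi\|_{cb}$ and
$$
\|Y\phi(a)Y^{-1}\|\le\|a\|_P\le\|a\|.
$$
By hypothesis, $\|a\|\le L\|Y\phi(a)Y^{-1}\|$. Lemma \ref{l-move} then gives $P'$ with $\tau(I,P')\le\log L$ and
$$
\|a\|_{P'}\le\|Y\phi(a)Y^{-1}\|\le\|a\|_P
$$
for all $a$. Thus $P'\in\mathcal P$ and $P'\preceq P$, and minimality forces equality throughout.
\end{proof}

The hypothesis holds with $L=1$ for $C^*$-algebras and uniform algebras. By Theorem \ref{t-paulsen} it is preserved, with another constant, by completely bounded isomorphisms. So Theorem \ref{t-exact} contains \cite[Theorems 2.4 and 2.6]{cl}.

Following Gifford \cite{gifford}, we say that $\A$ has the \emph{total reduction property} if, in each bounded representation of $\A$ on a Hilbert space, every closed invariant subspace has a closed invariant complement. Gifford proved that amenable algebras have this property. He also proved that it is automatically uniform: there is a constant $C$ such that, in each contractive representation, every closed invariant subspace is the range of an idempotent of norm at most $C$ in the commutant.

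Commutative amenable operator algebras are similar to $C^*$-algebras \cite{mp}, but non-commutative ones need not even be isomorphic to $C^*$-algebras \cite{cfo}. The next result answers the question of \cite{cl} for all of them. The use of an idempotent onto a graph to improve a similarity is an idea of Gifford.

\begin{theorem}\label{t-amenable}
If $\A$ has the total reduction property, in particular if $\A$ is amenable, then the conclusion of Theorem \ref{t-exact} holds with $L=4C^2$.
\end{theorem}
\begin{proof}
Let $\pi$ be as in Theorem \ref{t-exact} and put $\lambda=\|\pi^{-1}\|_{cb}<\infty$. By Theorem \ref{t-paulsen} there is $W$ with $\|W\|=\|W^{-1}\|=\sqrt\lambda$ such that $\sigma(a)=WaW^{-1}$ satisfies $\|\sigma(a)\|\le\|\pi(a)\|\le\|a\|$ for all $a$. The graph of $W$ is invariant for the contractive representation $a\mapsto a\oplus\sigma(a)$. Hence it is the range of an idempotent of norm at most $C$ in the commutant. This idempotent has the form
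$$
\begin{pmatrix}D&R\\ WD&WR\end{pmatrix},\qquad\text{where } D+RW=I \text{ and } aR=R\sigma(a).
$$
Consequently,
$$
a=aD+aRW=W^{-1}\sigma(a)(WD)+R\sigma(a)W.
$$
Since $\|WD\|\le C$ and $\|R\|\le C$, we get $\|a\|\le2C\sqrt\lambda\,\|\pi(a)\|$ for all $a$. Thus $\lambda\le2C\sqrt\lambda$, that is, $\lambda\le4C^2$.
\end{proof}

\section{Counter-examples}

In this section we show that Theorem \ref{t-main} cannot be improved for general algebras. Given $X$ and $Y$, we write $p(a)=\|XaX^{-1}\|$ and $q(a)=\|Y\phi(a)Y^{-1}\|$.

The examples are built from the following map. For $s\ge1$, let $\Sigma_s:M_2\to M_2$ divide the off-diagonal entries by $s$. It is unital and completely positive. If $F=e_{12}+e_{21}$, then $\Sigma_s^{-1}(a)=s\Sigma_s(aF)F$, so that $\|\Sigma_s^{-1}\|_{cb}=s$.

\begin{lemma}\label{l-cycle}
Suppose that $\A$ contains four matrix units $e_{ij}$, with $i\in\{u,u'\}$ and $j\in\{v,v'\}$, and that $\phi(e_{ij})=s_{ij}e_{ij}$ with $s_{ij}>0$. If \eqref{e-map} is contractive, then for $a=e_{uv'}$ or for $a=e_{u'v}$ we have
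$$
q(a)\le\left(\frac{s_{uv'}s_{u'v}}{s_{uv}s_{u'v'}}\right)^{1/2}p(a).
$$
\end{lemma}
\begin{proof}
We have $p(e_{ij})=\|Xe_i\|\|(X^*)^{-1}e_j\|$, and likewise for $q(e_{ij})/s_{ij}$. Hence
$$
\frac{q(e_{uv'})q(e_{u'v})}{p(e_{uv'})p(e_{u'v})}=\frac{s_{uv'}s_{u'v}}{s_{uv}s_{u'v'}}\cdot\frac{q(e_{uv})q(e_{u'v'})}{p(e_{uv})p(e_{u'v'})},
$$
and the last fraction is at most $1$.
\end{proof}

\begin{theorem}\label{t-cycle}
Let $K>1$.
\begin{enumerate}
\item[\rm(i)] There is an automorphism $\phi$ of a subalgebra of $M_4$, with $\|\phi\|_{cb}=1$ and $\|\phi^{-1}\|_{cb}=K$, for which the following holds. Whenever \eqref{e-map} is contractive, $p(a)\ge Kq(a)$ for one of two fixed nilpotent elements $a$. If \eqref{e-main} holds as well, then $\kappa(X)\ge K^{1/\e}$ and $\kappa(Y)\ge K^{1/\e}$.
\item[\rm(ii)] There is a unital completely bounded isomorphism, with the same norms, defined on a commutative algebra without non-zero quasi-nilpotent elements, such that the inverse of \eqref{e-map} has norm at least $K$ whenever \eqref{e-map} is contractive.
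\end{enumerate}
\end{theorem}
\begin{proof}
For (i), let $\A$ be spanned by the diagonal matrices and by $e_{13},e_{14},e_{23},e_{24}$. Let $\phi$ be the restriction of $\operatorname{id}\otimes\Sigma_K$. It divides $e_{14}$ and $e_{23}$ by $K$ and fixes the other matrix units of $\A$, so it is an automorphism with the stated norms. By Lemma \ref{l-cycle}, $p(a)\ge Kq(a)$ for some $a\in\{e_{14},e_{23}\}$. If \eqref{e-main} holds, this forces $p(a)\le K^{-1/\e}$ and $q(a)\le K^{-1-1/\e}$. On the other hand, $p(a)\ge1/\kappa(X)$ and $q(a)\ge1/(K\kappa(Y))$.

For (ii), consider the polydisc algebra in four variables $z_{ij}$, with $i\in\{1,2\}$ and $j\in\{3,4\}$, acting by multiplication operators $M_f$ on $L^2(\T^4)$. It has the representations
$$
\sigma_n(f)=f(0)I+n\sum_{i,j}\frac{\partial f}{\partial z_{ij}}(0)\,e_{ij}\in M_4 .
$$
The bounded direct sums $\bigoplus_n(M_{f_n}\oplus\sigma_n(f_n))$ form a commutative algebra without non-zero quasi-nilpotent elements. Map it isomorphically onto another algebra by applying the map from (i) in each $M_4$ summand. The element with $f_n=z_{ij}/n$ and $f_k=0$ for $k\ne n$ is within $1/n$ of the matrix unit $e_{ij}$ in the $n$-th copy of $M_4$. For fixed $X$ and $Y$, the identity in the proof of Lemma \ref{l-cycle} thus holds for these elements up to a factor $1+O(1/n)$. Letting $n\to\infty$ finishes the proof.
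\end{proof}

Thus the constant $K$ and both condition numbers in Theorem \ref{t-main} are attained. Moreover, if a factor $1+\e$ is wanted, then neither the spectral hypothesis nor the finiteness hypothesis of \cite[Theorem 2.2]{cl} can simply be dropped.

We turn to \eqref{e-add}. For $K,\kappa>1$, let $\Delta(K,\kappa)$ be the infimum of the numbers $\Delta$ with the following property. For every unital completely bounded isomorphism with $\|\phi\|_{cb}\|\phi^{-1}\|_{cb}\le K$, there are $X$ and $Y$ with $\kappa(X)\le\kappa$ such that $0\le p(a)-q(a)\le\Delta\|a\|$ for all $a$.

\begin{theorem}\label{t-rate}
For each $K>1$ we have
$$
\Delta(K,\kappa)\sim\frac{\log K}{e\log\kappa}\qquad\text{as }\kappa\to\infty.
$$
\end{theorem}
\begin{proof}
The upper bound is \eqref{e-add} with $\e=\log K/\log\kappa$. For the lower bound, fix $m\in\N$ and $0<\eta<1/4$. Give $\Gamma=\{-1,1\}^N$ the normalized Hamming distance $\dist$. By concentration of measure on the cube \cite{ledoux}, we may choose $N$ so large that every subset of density at least $\eta/(\eta+\log\kappa)$ has an $\eta$-neighbourhood of density greater than $3/4$.

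Order the set $\{0,\dots,m\}\times\Gamma^m$ by declaring that $(i,x)\le(j,y)$ if $i\le j$ and $x_k=y_k$ for all $k\notin\{i+1,\dots,j\}$. Let $\A$ be the span of the matrix units $e_{uv}$ with $u\le v$. For $u=(i,x)$ and $v=(j,y)$, put
$$
D(u,v)=\sum_{k=1}^m\dist(x_k,y_k),\qquad \phi(e_{uv})=K^{-D(u,v)/m}e_{uv}.
$$
If $u\le v\le w$, then $D(u,w)=D(u,v)+D(v,w)$, because the two steps alter disjoint sets of coordinates. So $\phi$ is an automorphism of $\A$. It is the restriction of $\operatorname{id}\otimes\Sigma_s^{\otimes mN}$ with $s=K^{1/(mN)}$, whence $\|\phi\|_{cb}=1$ and $\|\phi^{-1}\|_{cb}\le K$.

Suppose that $\kappa(X)\le\kappa$ and that \eqref{e-map} is contractive. Rescale $X$ so that the function $\ell(u)=\log\|Xe_u\|$ takes values in $[0,\log\kappa]$. Since $\|Xe_v\|\|(X^*)^{-1}e_v\|\ge1$, we have $p(e_{uv})\ge e^{\ell(u)-\ell(v)}$.

For some $k$, the mean of $\ell$ on level $k$ exceeds its mean on level $k-1$ by at most $(\log\kappa)/m$. By averaging, this remains true after we freeze all coordinates but the $k$-th at suitable common values. We obtain vertices $u_x$ on level $k-1$ and $v_y$ on level $k$, indexed by $x,y\in\Gamma$, with $u_x\le v_y$ and $D(u_x,v_y)=\dist(x,y)$. The means $\mu$ of $\ell(u_x)$ and $\nu$ of $\ell(v_y)$ satisfy $\nu-\mu\le(\log\kappa)/m$. By Markov's inequality, the sets
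$$
\Gamma_1=\{x:\ell(u_x)\ge\mu-\eta\},\qquad\Gamma_2=\{y:\ell(v_y)\le\nu+\eta\}
$$
have density at least $\eta/(\eta+\log\kappa)$. Hence some $\omega\in\Gamma$ is within $\eta$ of each of $\Gamma_1$, $\Gamma_2$, $-\Gamma_1$ and $-\Gamma_2$.

Choose $x\in\Gamma_1$ and $y\in\Gamma_2$ within $\eta$ of $\omega$, and choose $x'\in\Gamma_1$ and $y'\in\Gamma_2$ within $\eta$ of $-\omega$. Then $\dist(x,y)$ and $\dist(x',y')$ are at most $2\eta$, while $\dist(x,y')$ and $\dist(x',y)$ are at least $1-2\eta$. Lemma \ref{l-cycle} yields a matrix unit $a$ with
$$
q(a)\le K^{-(1-4\eta)/m}p(a),\qquad p(a)\ge e^{-2\eta}\kappa^{-1/m}.
$$
Thus $p(a)-q(a)\ge e^{-2\eta}\kappa^{-1/m}(1-K^{-(1-4\eta)/m})$. As $\eta$ is arbitrary, we conclude that
$$
\Delta(K,\kappa)\ge\kappa^{-1/m}(1-K^{-1/m}).
$$
It remains to take $m=\lceil\log\kappa\rceil$.
\end{proof}

\section{Quotient algebras of $H^\infty$}

Let $\theta$ be a non-constant inner function and let $S_\theta$ be the compression of the shift to $H(\theta)=H^2\ominus\theta H^2$. By the commutant lifting theorem, $f+\theta H^\infty\mapsto f(S_\theta)$ is completely isometric on $H^\infty/\theta H^\infty$. This algebra need not satisfy the hypothesis of Theorem \ref{t-exact}, as the example $\theta=z^2$ shows. Instead we rely on the following corona theorem.

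\begin{theorem}\label{t-corona}
Let $\E$ and $\F$ be Hilbert spaces and let $\Omega:\D\to B(\E,\F)$ be a bounded analytic function with $\inf_{z\in\D}\|\Omega(z)\|>0$. Then there are bounded analytic functions $v:\D\to\E$ and $u:\D\to\F^*$ such that $u\Omega v=1$.
\end{theorem}

The closest earlier result that we know is Uchiyama's corona theorem for countably many functions \cite{uchiyama}, which also treats data bounded below only in the supremum norm. The stopping time below is in the spirit of that work and of Carleson's construction. The use of interpolation functions to solve $\bar\partial$-equations goes back to Jones \cite{jones}; see \cite{brudnyi} for the vector-valued setting.

Let $\M$ be the maximal ideal space of $H^\infty$, in which $\D$ is dense by Carleson's theorem. A point of $\M$ is \emph{trivial} if it is not in the closure of any (finite or infinite) interpolating sequence. We denote by $D(z,r)$ the pseudo-hyperbolic discs. For a half-open dyadic arc $I\subset\T$ of normalized length $|I|$, let
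$$
T_I=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1-|I|/2\}.
$$
These boxes partition $\D$ and have uniformly bounded hyperbolic diameter. We need three classical facts, which can be found in Chapters VII, VIII and X of \cite{garnett}.
\begin{enumerate}
\item[(A)] If $\{z_n\}$ is an interpolating sequence, there are $\beta_n\in H^\infty$ with $\beta_n(z_k)=\delta_{nk}$ and with $\sum_n|\beta_n|$ bounded. The Blaschke product $b$ of the sequence vanishes at no trivial point. For each $r>0$, the function $|b|$ is bounded below on $\D\setminus\bigcup_nD(z_n,r)$.
\item[(B)] (Hoffman) The Gleason part of a trivial point $x$ is $\{x\}$. Thus, if a net $z_\nu$ in $\D$ converges to $x$ and $z'_\nu$ stays within a bounded hyperbolic distance of $z_\nu$, then $z'_\nu\to x$.
\item[(C)] For each $0<\delta<1$ there is $0<\alpha<\delta$ with the following property. If $\|f\|_\infty\le1$ and $\sup_{T_I}|f|\ge\delta$, then the maximal dyadic arcs $J\subset I$ with $\sup_{T_J}|f|\le\alpha$ have total length at most $|I|/2$. This consequence of Hall's lemma is the disc form of \cite[Theorem VIII.3.2]{garnett}.
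\end{enumerate}

\begin{lemma}\label{l-local}
Let $\Omega$ be as in Theorem \ref{t-corona} and let $x\in\M$. There are bounded analytic functions $u$ and $v$ such that $u\Omega v\in H^\infty$ does not vanish at $x$.
\end{lemma}
\begin{proof}
We may assume that $\delta<\|\Omega(z)\|\le1$ on $\D$ for some $\delta>0$. Suppose first that $x$ is in the closure of an interpolating sequence $\{z_n\}$. Pick unit vectors $u_n\in\F^*$ and $v_n\in\E$ with $|u_n\Omega(z_n)v_n|>\delta$. Then $u=\sum\beta_nu_n$ and $v=\sum\beta_nv_n$ have the required property. From now on we assume that $x$ is trivial.

\emph{Step 1: a stopping time.} For each dyadic arc $I$, choose unit vectors $u_I$ and $v_I$ such that $f_I=u_I\Omega v_I$ satisfies $\sup_{T_I}|f_I|>\delta$. Let $\mathcal G$ be the smallest family that contains $\T$ and that contains, along with any arc $I$, the maximal dyadic arcs $J\subset I$ with $\sup_{T_J}|f_I|\le\alpha$. By (C), the members of $\mathcal G$ inside any dyadic arc $L$ have total length at most $2|L|$. Denote by $\hat I$ the smallest member of $\mathcal G$ containing $I$. By construction,
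\begin{equation}\label{e-stop}
\sup_{T_I}|f_{\hat I}|>\alpha\quad\text{for every dyadic arc }I.
\end{equation}

Call $I$ and $I'$ neighbours if the closures of their boxes meet. Let $\mathcal S$ be the family of arcs $I$ that have a neighbour $I'$ with $\widehat{I'}\ne\hat I$. In this situation some $J\in\mathcal G$ contains exactly one of $I$ and $I'$. It follows that $|I|\le2|J|$ and that $\ol I$ contains an endpoint of $J$. For a given $J$, the arcs $I$ with these two properties have total length at most $16|J|$. If $I\subset L$ but $J\not\subset L$, then $\ol I$ contains an endpoint of $L$, and such subarcs of $L$ have total length at most $4|L|$. Therefore
$$
\sum_{I\in\mathcal S,\ I\subset L}|I|\le36|L|
$$
for every dyadic arc $L$. The centres of the boxes $T_I$, $I\in\mathcal S$, are separated, so they form an interpolating sequence by Carleson's interpolation theorem. Put $E=\bigcup_{I\in\mathcal S}T_I$. By (B), its closure $\ol E$ in $\M$ contains no trivial point.

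\emph{Step 2: auxiliary functions.} Each $y\in\ol E$ is in the closure of an interpolating sequence $\{z_n\}$. With $b$ and $\beta_n$ as in (A), we have $b(y)=0\ne b(x)$. By the Schwarz lemma there is $0<r\le1/2$ such that $|\beta_n|\ge1/2$ on $D(z_n,r)$ for all $n$. Choose $0<\gamma\le|b(x)|/2$ so small that $\{z\in\D:|b(z)|<\gamma\}\subset\bigcup_nD(z_n,r)$. The function
$$
2\gamma^{-1}(b-b(x))\beta_n
$$
has modulus at least $1$ on $D(z_n,r)\cap\{|b|<\gamma\}$. The sum of the moduli of these functions is at most a constant multiple of $|b-b(x)|$.

Finitely many of the open sets $\{|b|<\gamma\}$ cover $\ol E$. Hence we can partition $E$ into countably many Borel sets $E_k$, each inside a pseudo-hyperbolic disc of radius $1/2$, and find $h_k\in H^\infty$ such that
\begin{equation}\label{e-hk}
|h_k|\ge1\text{ on }E_k,\qquad\sup_{\D}\sum_k|h_k|<\infty,\qquad\lim_{z\to x}\sum_k|h_k(z)|=0.
\end{equation}

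\emph{Step 3: correction to analytic functions.} Take a smooth partition of unity $\{\psi_I\}$ on $\D$ such that $|\nabla\psi_I|\le C/|I|$, and such that the support of $\psi_I$ meets $\ol{T_{I'}}$ only if $I'$ is $I$ or a neighbour of $I$. Put $\tilde v=\sum_I\psi_Iv_{\hat I}$ and $g=\bar\partial\tilde v$. If $I\notin\mathcal S$, then $\tilde v=v_{\hat I}$ near $T_I$. So $g$ vanishes off $E$, and $\|g(z)\|\le C'/(1-|z|)$. Define
$$
w(z)=\sum_k\frac{h_k(z)}{\pi}\int_{E_k}\frac{g(\zeta)}{h_k(\zeta)(z-\zeta)}\,dA(\zeta).
$$
The set $E_k$ lies in a Euclidean disc whose radius $R$ is comparable to $1-|\zeta|$ for $\zeta\in E_k$, and the integral of $|z-\zeta|^{-1}$ over that disc is at most $2\pi R$. So the integrals above are continuous functions of $z$, bounded uniformly in $k$ and $z$. The series $\sum|h_k|$ converges locally uniformly, by \eqref{e-hk} and the mean value property. Thus $w$ is continuous, $\|w\|\le C''\sum_k|h_k|$, and $\bar\partial w=g$ in the sense of distributions.

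It follows that $v=\tilde v-w$ is bounded and analytic, and that $v(z)-\tilde v(z)\to0$ as $z\to x$. In the same way we obtain $u$ from $\tilde u=\sum_I\psi_Iu_{\hat I}$.

Finally, take a net $z_\nu\to x$ in $\D$, with $z_\nu\in T_{I_\nu}$. Since $x\notin\ol E$, we may assume that $I_\nu\notin\mathcal S$. By \eqref{e-stop} there are points $z'_\nu\in T_{I_\nu}$ with $|(\tilde u\Omega\tilde v)(z'_\nu)|>\alpha$. By (B) we have $z'_\nu\to x$, and therefore $|(u\Omega v)(x)|\ge\alpha$.
\end{proof}

To combine the local solutions we use three further theorems.
\begin{enumerate}
\item[(D)] (Treil \cite{treil}) If $f,g\in H^\infty$ have no common zero on $\M$, then $f+hg$ is invertible for some $h\in H^\infty$.
\item[(E)] (Su\'arez \cite{suarez}) The space $\M$ has covering dimension $2$, and its \v Cech cohomology group $\check H^2(\M,\Z)$ vanishes.
\item[(F)] (Forster; see \cite{taylor}) The group of rank-one projective modules over a commutative unital complex Banach algebra is isomorphic to the second integral \v Cech cohomology group of its maximal ideal space.
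\end{enumerate}
For a closed set $Z\subset\M$, fact (E) and the exact sequence
$$
\check H^2(\M,\Z)\to\check H^2(Z,\Z)\to\check H^3(\M,Z;\Z)=0
$$
give $\check H^2(Z,\Z)=0$. By (F), rank-one projective modules over $H^\infty/\mathcal J$ are free for every proper closed ideal $\mathcal J$.

\begin{lemma}\label{l-columns}
If $w_1,\dots,w_k\in(H^\infty)^n$ have no common zero on $\M$, then some combination $\sum_jq_jw_j$ with $q_j\in H^\infty$ has no zero on $\M$.
\end{lemma}
\begin{proof}
By induction, it suffices to find, for $k\ge2$, functions $q_1$ and $q_2$ such that $q_1w_1+q_2w_2,w_3,\dots,w_k$ have no common zero. Let $\mathcal J$ be the closed ideal generated by the entries of $w_3,\dots,w_k$ and by the $2\times2$ minors of the matrix $(w_1\ w_2)$. Let $Z\subset\M$ be its zero set. At a point outside $Z$, either some $w_j$ with $j\ge3$ is non-zero, or $w_1$ and $w_2$ are linearly independent. So it is enough to arrange that $q_1,q_2$ have no common zero on $\M$ and that $q_1w_1+q_2w_2$ has no zero on $Z$. If $Z$ is empty, take $q_1=1$ and $q_2=0$.

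Otherwise, work over $\mathcal R=H^\infty/\mathcal J$. The entries of $(w_1\ w_2)$ generate the unit ideal of $\mathcal R$, and its $2\times2$ minors vanish. After localizing at any maximal ideal, one entry becomes a unit and the other column becomes a multiple of the column containing it. Hence the submodule of $\mathcal R^n$ generated by $w_1$ and $w_2$ has a finitely presented, locally free quotient of rank $n-1$. This submodule is thus projective of rank one, and so it has a single generator $q_1w_1+q_2w_2$.

Both $w_1$ and $w_2$ are multiples of this generator modulo $\mathcal J$, so it has no zero on $Z$. In particular, $r_1q_1+r_2q_2+g=1$ for some $r_1,r_2\in H^\infty$ and $g\in\mathcal J$. By (D), the function $q_1+h(r_2q_2+g)$ is invertible for some $h$. Replacing $q_1$ by $q_1+hg$ changes nothing on $Z$, and the new pair $q_1,q_2$ has no common zero on $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-corona}]
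By Lemma \ref{l-local} and compactness, there are finitely many pairs $u_i,v_i$ such that the functions $u_i\Omega v_i$ have no common zero on $\M$. Apply Lemma \ref{l-columns} to the columns $w_j=(u_i\Omega v_j)_i$ and put $v=\sum_jq_jv_j$. The functions $u_i\Omega v$ have no common zero, so $\sum_ip_iu_i\Omega v=1$ for some $p_i\in H^\infty$. Take $u=\sum_ip_iu_i$.
\end{proof}

We can now solve the similarity problem for every quotient $H^\infty/\theta H^\infty$. No conjugation of the domain is needed, and the inverse need only be bounded.

\begin{theorem}\label{t-quotient}
Let $\phi:H^\infty/\theta H^\infty\to B(\hil)$ be a unital completely bounded homomorphism that is bounded below. Then $\phi$ is similar to the direct sum of $f+\theta H^\infty\mapsto f(S_\theta)$ and a completely contractive homomorphism. In particular, $Y\phi(\cdot)Y^{-1}$ is completely isometric for some invertible $Y\in B(\hil)$.
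\end{theorem}
\begin{proof}
By Theorem \ref{t-paulsen} we may assume that $\phi$ is completely contractive. Put $\pi(f)=\phi(f+\theta H^\infty)$, and choose $0<c\le1$ with $\|\pi(f)\|\ge c\|f+\theta H^\infty\|$ for all $f\in H^\infty$.

We first build a functional model, since $\pi$ need not be weak-$*$ continuous. By Arveson's dilation theorem and Sarason's lemma on semi-invariant subspaces (see \cite{paulsenbook}), there are a unital $*$-representation $\Pi$ of $L^\infty(\T)$ and $\Pi(H^\infty)$-invariant subspaces $\mathcal M\subset\mathcal N$ such that $\pi$ is the compression of $\Pi|H^\infty$ to $\hil=\mathcal N\ominus\mathcal M$. Since $\pi(\theta)=0$, we have $\Pi(\theta)\mathcal N\subset\mathcal M$. Let $U=\Pi(z)$ and write the Wold decompositions
$$
\mathcal N=\Big(\bigoplus_{n\ge0}U^n\E\Big)\oplus\mathcal N_\infty,\qquad\mathcal M=\Big(\bigoplus_{n\ge0}U^n\F\Big)\oplus\mathcal M_\infty,
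$$
where $\mathcal N_\infty=\bigcap_nU^n\mathcal N$ and $\mathcal M_\infty=\bigcap_nU^n\mathcal M$. These two subspaces reduce $U$ and are invariant for $\Pi(H^\infty)$.

If $\xi$ is a unit vector in $\E$ or in $\F$, then $\langle\Pi(f)\xi,\xi\rangle=f(0)$ for $f\in H^\infty$. Because $H^\infty$ is logmodular, Lebesgue measure gives the only state on $L^\infty$ with this property \cite[Chapter V]{garnett}. Hence $\|\Pi(f)\xi\|=\|f\|_2$, and so $\Pi(f)\xi=\sum_n\hat f(n)U^n\xi$ for $f\in L^\infty$. Thus $\bigoplus_{n\in\Z}U^n\E$ and $\bigoplus_{n\in\Z}U^n\F$ reduce $\Pi$. They may be identified with $L^2(\E)$ and $L^2(\F)$, on which $\Pi$ acts by multiplication.

Now $\Pi(\theta)\mathcal N_\infty\subset\mathcal M_\infty\perp L^2(\F)$ and $\Pi(\theta)$ is unitary, so $\mathcal N_\infty\perp L^2(\F)$. It follows that $H^2(\F)\subset H^2(\E)$, and this inclusion is an isometric multiplier $\Theta$. Therefore $\pi=\pi_0\oplus\pi_1$, where $\pi_0$ is the action by multiplication on
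$$
\hil_0=H^2(\E)/\Theta H^2(\F),
$$
and $\pi_1$ acts on $\mathcal N_\infty\ominus\mathcal M_\infty$ with $\pi_1(z)$ unitary. Since $\theta H^2(\E)\subset\Theta H^2(\F)$, there is a bounded analytic function $\Omega:\D\to B(\E,\F)$ with $\Theta\Omega=\theta I$. As $\Theta$ is injective on $H^2(\F)$, we also have $\Omega\Theta=\theta I$.

Next we verify the corona condition. For $\lambda\in\D$, let $b_\lambda(z)=(z-\lambda)/(1-\ol\lambda z)$ and $g_\lambda=(\theta-\theta(\lambda))/b_\lambda$. For every $h\in H^\infty$,
$$
\|g_\lambda-\theta h\|_\infty=\|\theta(1-b_\lambda h)-\theta(\lambda)\|_\infty\ge1-|\theta(\lambda)|,
$$
so that $\|\pi(g_\lambda)\|\ge c-|\theta(\lambda)|$. On the other hand, the identity
$$
g_\lambda I-\Theta\,\frac{\Omega-\Omega(\lambda)}{b_\lambda}=\frac{\Theta\,\Omega(\lambda)-\theta(\lambda)I}{b_\lambda}
$$
shows that $\|\pi_0(g_\lambda)\|\le\|\Omega(\lambda)\|+|\theta(\lambda)|$. Moreover, $\pi_1(b_\lambda)$ is unitary and $\pi_1(g_\lambda)\pi_1(b_\lambda)=-\theta(\lambda)I$, so that $\|\pi_1(g_\lambda)\|\le|\theta(\lambda)|$. We conclude that
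$$
\|\Omega(\lambda)\|+2|\theta(\lambda)|\ge c\qquad(\lambda\in\D).
$$

Theorem \ref{t-corona}, applied to $\Omega\oplus\theta$, gives bounded analytic functions $u$ and $v$ with $u\Omega v\in1+\theta H^\infty$. Identify $H(\theta)$ with $H^2/\theta H^2$ and define
$$
V:H(\theta)\to\hil_0,\quad V[h]=[hv],\qquad\qquad W:\hil_0\to H(\theta),\quad W[k]=[u\Omega k].
$$
These maps are well defined because $\Theta\Omega=\theta I$ and $\Omega\Theta=\theta I$. They are bounded, they intertwine the actions of $H^\infty$, and $WV=I$. Extend $W$ by zero to $\hil$. Then $\xi\mapsto(W\xi,\xi-VW\xi)$ is an invertible operator from $\hil$ onto $H(\theta)\oplus\ker W$. It carries $\pi(f)$ to $f(S_\theta)\oplus(\pi(f)|\ker W)$. The first summand is completely isometric on $H^\infty/\theta H^\infty$, and the second is completely contractive.
\end{proof}

\begin{corollary}\label{c-C0}
Let $T$ be a contraction of class $C_0$ with minimal function $\theta$. The algebra $\{f(T):f\in H^\infty\}$ is norm closed if and only if $T$ is similar to $S_\theta\oplus T'$ for some $C_0$ contraction $T'$ with $\theta(T')=0$ (possibly acting on the zero space). If $T$ is multiplicity-free, this happens if and only if $T$ is similar to $S_\theta$.
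\end{corollary}
\begin{proof}
The functional calculus induces an injective completely contractive homomorphism on $H^\infty/\theta H^\infty$. Its range is closed exactly when it is bounded below. This is clearly the case if $T$ is similar to $S_\theta\oplus T'$. The converse follows from Theorem \ref{t-quotient}, with $T'=T|\ker W$.

The restriction of $T$ to $VH(\theta)$ has minimal function $\theta$. An invariant subspace of a multiplicity-free operator of class $C_0$ is determined by the minimal function of the restriction \cite[Chapter III]{bercovici}. So in that case $VH(\theta)$ is the whole space.
\end{proof}

\section{Possible extensions}

Theorems \ref{t-exact} and \ref{t-quotient} produce complete isometries by different mechanisms. The first finds a minimal norm, and the second splits off a completely isometric summand. We do not have a characterization of the algebras on which every unital completely bounded isomorphism can be conjugated to a complete isometry.

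In contrast with Section 2, the proof of Theorem \ref{t-quotient} relies on compactness in $\M$ and gives no explicit bound for $\kappa(Y)$. Finally, the question in \cite{cl2} is stated for two arbitrary multiplicity-free operators of class $C_0$. Corollary \ref{c-C0} answers it when one operator is the Jordan model of the other and the isomorphism is the one induced by the functional calculus, which is the case emphasized in \cite{cl2,cl3}. We have not addressed the general case.

\end{document}
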